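\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clo}{\mathrm{S}^1}
\newcommand{\Ho}{\mathrm{Homeo}_{\Z}}
\newcommand{\Lip}{\mathrm{Lip}_{\Z}}
\newcommand{\Mob}{\mathcal{M}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Every countable left-ordered group embeds into\\
a simple group with a two-generated positive cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A left-ordering of a group $\Gamma$ is determined by its {\em positive cone}, which is a
semigroup $P$ such that $\Gamma=P\sqcup P^{-1}\sqcup\{id\}$. If $P$ is finitely generated as a
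semigroup, then the ordering is specified by finitely many inequalities, so it is isolated in the
space of left-orderings. A single generator forces $\Gamma$ to be cyclic. The first interesting
case is thus that of a decomposition
\begin{equation}\label{dec}
\Gamma=\langle a,b\rangle^+\sqcup\langle a^{-1},b^{-1}\rangle^+\sqcup\{id\},
\end{equation}
where $\langle\,\cdot\,\rangle^+$ stands for the generated semigroup. The Klein bottle group has
such a decomposition. Dubrovina and Dubrovin \cite{dub} found one for the braid group $B_3$, and
Navas \cite{navas} proved (\ref{dec}) for all the groups $\Gamma_n=\langle a,b: ba^nb=a\rangle$.
He also asked whether there are other non-cyclic examples.

There are: Ito \cite{ito1} obtained (\ref{dec}) for the groups $\langle x,y:x^m=y^n\rangle$, and
Dehornoy \cite{deh} for further families of one-relator groups. If more generators are allowed,
finitely generated cones are known on braid groups \cite{dub}, on certain iterated amalgams over
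cyclic subgroups \cite{ito2}, on some finite-index subgroups of $\Gamma_n$ \cite{su1}, and on
$\mathbb{F}_n\times\Z$ ($n\geq2$) exactly when $n$ is even \cite{mmrt,su2}. Ito \cite{ito3} has
also built isolated orderings on more general amalgams, leaving open whether their cones are
finitely generated. To our knowledge, all the groups known so far to have a finitely generated
cone are finitely presented, and none of them is simple. Dehornoy suggested that the two-generator
case might be within reach, and asked whether it always comes from a triangular presentation
\cite[Question 10.1]{deh}. On two generators, this means a single relation of the form $a=bw$ with
$w$ a positive word.

We show that, on the contrary, the groups satisfying (\ref{dec}) are as varied as left-ordered
groups can be.

\begin{main}
For every countable left-ordered group $H$ there is a simple group $\Gamma$ containing $H$, and
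there are $a,b\in\Gamma$, such that
$$\Gamma=\langle a,b\rangle^+\sqcup\langle a^{-1},b^{-1}\rangle^+\sqcup\{id\}$$
and $H\cap\langle a,b\rangle^+$ is the positive cone of $H$. For each $H$ there are
$2^{\aleph_0}$ pairwise non-isomorphic such groups $\Gamma$.
\end{main}

The number of generators cannot be lowered, and the class of subgroups cannot be enlarged. One
also cannot require $\Gamma$ to be finitely presented, nor $H$ to be convex (see
\S\ref{questions}). The theorem answers Dehornoy's question in the negative.

Finitely generated simple left-orderable groups were discovered by Hyde and Lodha \cite{HL}; see
also \cite{MT,HLR}. Darbinyan and Steenbock \cite{DS} proved that every countable left-ordered
group embeds, with its order, into such a group. The Main Theorem strengthens this statement by
making the positive cone itself finitely generated. Their embeddings have additional metric and
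algorithmic properties that we do not consider, and their method is different.

The group $\Gamma$ will act on the line, and $\langle a,b\rangle^+$ will consist of the positive
powers of $b$ together with the elements that move $0$ to the right. As in \cite{navas}, $b$ lifts
a parabolic M\"obius transformation. The proof rests on the following observation. Suppose that
$\Gamma$ is generated by two subgroups whose intersection has a dense orbit through $0$. Then
every element moving $0$ to the right is a product of elements of these two subgroups, each of
which moves $0$ to the right. So it is enough to deal with the two subgroups and with the
stabilizer of $0$.

Our two subgroups will be a free group $B$ containing $b$, and a conjugate $\phi^{-1}A\phi$ of a
group $A$ containing $H$. The homeomorphism $\phi$ is obtained as a limit. At each step it
conjugates a ping-pong subgroup of $B$ to one of $A$, and a small perturbation lets us add new
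players on both sides (\S\S\ref{collapse}--\ref{tables}). Two initial relations provide a large
supply of positive words inside $A$ (\S\ref{start}). We spend this supply on relations that turn
elements of $B$, and then of $A$, into positive words. Other perturbations control the stabilizer
of $0$ and the normal subgroups (\S\ref{relations}). We pass to the limit in \S\ref{limit}.

Adding ping-pong players one at a time in order to meet countably many requirements is an idea of
Margulis and Soifer \cite{MS}; see \cite[\S5]{GGS} for a version close to ours. Simple amalgams of
free groups over subgroups of infinite rank go back to Camm \cite{camm}.


\section{Collapsing sequences}
\label{collapse}

Let $\Ho$ be the group of increasing homeomorphisms of $\R$ that commute with $z:x\mapsto x+1$.
We give it the complete metric
$\dist(f,g)=\max\{\|f-g\|_\infty,\|f^{-1}-g^{-1}\|_\infty\}$. This group acts on $\clo=\R/\Z$. We
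often use the same letter for a point or an arc of $\clo$ and for its lifts, and we compute
Lipschitz constants on lifts. Let $\Lip\subset\Ho$ be the subgroup of bi-Lipschitz maps.

Identifying $x\in\clo$ with the line through $(\cos\pi x,\sin\pi x)$, we view
$\Mob=\widetilde{\mathrm{PSL}}(2,\R)$ as a subgroup of $\Lip$. A point is called {\em rational} if
the corresponding line contains a nonzero integer vector.

Throughout, $b\in\Mob$ is the lift of
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ that fixes $0$. Thus
$\cot\pi b(x)=\cot\pi x+2$, and $b(x)<x$ for all $x\notin\Z$. We let $B$ be the group generated by
$b$ and some lift of $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. These two
matrices freely generate the level-two congruence subgroup of $\mathrm{PSL}(2,\Z)$. Hence $B$ acts
faithfully and minimally on $\clo$, and the stabilizer of $0\in\clo$ in $B$ is $\langle b\rangle$.

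\begin{defn}
Let $\rho,\alpha\in\R$. A sequence $(g_k)$ in $\Lip$ {\em collapses to} $[\rho,\alpha]$, written
$g_k\to[\rho,\alpha]$, if both of the following hold:

\noindent-- on each compact subinterval of $(\rho,\rho+1)$, the maps $g_k$ converge to the
constant $\alpha$ and their Lipschitz constants tend to $0$;

\noindent-- on each compact subinterval of $(\alpha-1,\alpha)$, the maps $g_k^{-1}$ converge to
the constant $\rho$ and their Lipschitz constants tend to $0$.

\noindent For $Z\subset\Lip$, we denote by $E(Z)$ the set of $(\rho,\alpha)\in\R^2$ such that some
sequence in $Z$ collapses to $[\rho,\alpha]$.
\end{defn}

For instance, $b^k\to[0,0]$. Also, if $g\in\Mob$ has a repelling fixed point $\rho$ and an
attracting one $\alpha\in(\rho,\rho+1)$, then $g^k\to[\rho,\alpha]$. A collapsing sequence
determines $\rho$ modulo $1$, and a diagonal argument shows that $E(Z)$ is closed. If
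$g_k\to[\rho,\alpha]$, the definition directly gives three rules.

\smallskip
\noindent(R1) $\;fg_kh\to[h^{-1}(\rho),f(\alpha)]$ for all $f,h$ in $\Lip$. In particular,
$g_k\to[\rho+j,\alpha+j]$ for $j\in\Z$.

\noindent(R2) $\;g_k^{-1}\to[\alpha-1,\rho]$.

\noindent(R3) $\;$If $f_k\to[\rho',\alpha']$ and $\rho'<\alpha<\rho'+1$, then
$f_kg_k\to[\rho,\alpha']$.

\begin{lem}\label{rich}
Let $X$ be a subgroup of $\Lip$ that acts minimally on $\clo$ and has $E(X)\neq\emptyset$. If a
normal subgroup $N$ of $X$ acts nontrivially on $\clo$, then $E(N)=\R^2$.
\end{lem}

\begin{proof}
The group $\tilde X=X\langle z\rangle$ acts minimally on $\R$ and normalizes $N$. By (R1) and
closedness, $E(\tilde X)=\R^2$. Choose $f\in N$, $y\in\R$ and $j\in\Z$ with $y+j<f(y)<y+j+1$.
Given $x\in\R$, take $g_k\in\tilde X$ with $g_k\to[y,x+1]$. Then $fg_k^{-1}\to[x,f(y)]$ and
$g_k\to[y+j,x+j+1]$, so that $g_kfg_k^{-1}\to[x,x+j+1]$ by (R3). Using (R2), we see that $E(N)$
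contains $(x,x+j+1)$ and $(x,x-j)$ for every $x$.

Now let $(\rho,\alpha)\in E(N)$. Applying (R3) with a pair of the first kind gives
$(\rho,\alpha')\in E(N)$ for all $\alpha'\in(\alpha+j,\alpha+j+1)$. Applying it again with a pair
of the second kind gives $\{\rho\}\times(\alpha-1,\alpha+1)\subset E(N)$. Since $E(N)$ meets every
vertical line, it is the whole plane.
\end{proof}

In particular, $E(N)=\R^2$ for every nontrivial normal subgroup $N$ of $B$, including $B$ itself.


\section{Gluing two ping-pong tables}
\label{tables}

Let $d_1,\ldots,d_r$ be elements of $\Lip$, where $r\geq0$, and put $d_{-i}=d_i^{-1}$. A word
$w=i_1\cdots i_m$ in the letters $\pm1,\ldots,\pm r$ is {\em reduced} if no two consecutive
letters are opposite. We write $|w|=m$ and $d_w=d_{i_1}\cdots d_{i_m}$.

\begin{defn}
A {\em table} for $(d_1,\ldots,d_r)$ is a family of pairwise disjoint, nondegenerate closed arcs
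$I_{\pm1},\ldots,I_{\pm r}$ of $\clo$ such that, with $J_i=\clo\setminus\inte I_{-i}$:

\noindent(T1) $\;d_i(J_i)=I_i$ for all $i$;

\noindent(T2) $\;$there is $M\geq1$ such that $d_w$ is $M2^{-m}$-Lipschitz on $J_{i_m}$ for every
nonempty reduced word $w=i_1\cdots i_m$.
\end{defn}

We recall the usual picture. Put $D=\langle d_1,\ldots,d_r\rangle$,
$F=\clo\setminus\bigcup I_i$ and $I_w=d_w(J_{i_m})$. The arc $I_w$ is the union of
$d_w(\overline F)$ and of the disjoint arcs $I_{wi}$, $i\neq-i_m$. Hence the sets $d_w(F)$ are
pairwise disjoint, and $D$ is freely generated by $d_1,\ldots,d_r$. The complement of
$D(\overline F)$ is
$$\Lambda=\bigcap_{m\geq1}\ \bigcup_{|w|=m}I_w,$$
which is totally disconnected by (T2). Every element of $D$ is $M$-Lipschitz on each arc contained
in $F$.

The points of $D(F)$ are called {\em regular}. They form a dense open set on which $D$ acts
freely. Finitely many points are {\em in general position} if they are regular and lie in pairwise
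distinct $D$-orbits of $\clo$.

\begin{defn}
A {\em gluing} consists of a map $\phi\in\Ho$, elements $d_1,\ldots,d_r$ of $B$, and a table
$(I_i)$ for them with irrational endpoints, such that the maps $c_i=\phi d_i\phi^{-1}$ belong to
$\Lip$ and have $(\phi(I_i))$ as a table. We put $C=\langle c_1,\ldots,c_r\rangle=\phi D\phi^{-1}$.
An {\em extension} of this gluing is a gluing whose lists $(d_i)$ and $(c_i)$ begin with the given
ones. It is {\em $\varepsilon$-close} if its map $\phi'$ satisfies
$\dist(\phi,\phi')<\varepsilon$.
\end{defn}

Notice that $\phi$ need not be Lipschitz. The words {\em regular} and {\em general position} will
always refer to the table $(I_i)$ of $D$.

\begin{lem}\label{rational}
For every gluing, all rational points are regular. Consequently,
$D\cap\langle b\rangle=\{id\}$.
\end{lem}

\begin{proof}
Let $x$ be the direction of a nonzero integer vector $v$. The derivative of $\beta\in B$ at $x$
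is $\|v\|^2/\|\beta v\|^2$, which is at most $\|v\|^2$. On the other hand, if $x\in I_w$, then
$d_w^{-1}$ has derivative at least $2^{|w|}/M$ at $x$. Hence $x\notin\Lambda$. Moreover
$x\notin D(\partial F)$, because this set consists of irrational points. So $x$ is regular. The
last claim follows, since $b$ fixes the regular point $0$.
\end{proof}

All our relations will be created by the next proposition.

\begin{prop}\label{closing}
Consider a gluing, and let $\rho_1,\alpha_1,\ldots,\rho_p,\alpha_p$ be real numbers in general
position. For $1\leq j\leq p$, let $\beta_{j,k}\in B$ and $g_{j,k}\in\Lip$ satisfy
$$\beta_{j,k}\to[\rho_j,\alpha_j],\qquad g_{j,k}\to[\phi(\rho_j),\phi(\alpha_j)]
\qquad(k\to\infty).$$
Then there are $\gamma_j,\gamma_j'\in D$ with the following property. For every $\varepsilon>0$
and all large enough $k$, there is an $\varepsilon$-close extension whose $p$ new pairs of
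generators are
$$d_{r+j}=\gamma_j\,\beta_{j,k}\,\gamma_j',\qquad
c_{r+j}=(\phi\gamma_j\phi^{-1})\,g_{j,k}\,(\phi\gamma_j'\phi^{-1}).$$
\end{prop}

We will say that this extension {\em glues} $\beta_{j,k}$ to $g_{j,k}$.

\begin{proof}
Choose $\gamma_j,\gamma_j'$ so that $\gamma_j(\alpha_j)$ and $\gamma_j'^{-1}(\rho_j)$ lie in $F$.
By (R1), this reduces us to the case where $\gamma_j=\gamma'_j=id$ and the $\rho_j,\alpha_j$ are
$2p$ distinct points of $F$. Let $M$ be a constant for both old tables. Write
$\hat I_i=\phi(I_i)$ for the old arcs on the side of $C$.

\smallskip
\noindent{\em Step 1: the new tables.} Choose pairwise disjoint closed arcs $U_j,V_j\subset F$
with irrational endpoints, containing $\rho_j,\alpha_j$ respectively in their interiors. Take them
so short that they and their images under $\phi$ have length less than $\varepsilon/(2M)$. Put
$\delta=1/(2M)$.

For large $k$, the map $d_{r+j}=\beta_{j,k}$ sends $\clo\setminus\inte U_j$ into $\inte V_j$ and
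is $\delta$-Lipschitz on this arc, while its inverse is $\delta$-Lipschitz on
$\clo\setminus\inte V_j$. The same holds for $c_{r+j}=g_{j,k}$ and the arcs
$\phi(U_j),\phi(V_j)$. Define
$$I_{-(r+j)}=U_j,\qquad I_{r+j}=d_{r+j}(\clo\setminus\inte U_j),$$
$$\hat I_{-(r+j)}=\phi(U_j),\qquad \hat I_{r+j}=c_{r+j}(\clo\setminus\inte\phi(U_j)).$$
Then (T1) holds on both sides, and the arcs $I_i$ have irrational endpoints.

To check (T2), consider a reduced word of length $m$ containing $q$ new letters. Each letter $i$
other than the rightmost one acts on a subset of an arc $I_{i'}$ with $i'\neq-i$. If $i=r+j$, this
arc misses $U_j$. If $i=-(r+j)$, it misses $V_j$. So each new letter contributes a factor $\delta$
to the Lipschitz constant, with the possible exception of the rightmost letter. That one
contributes at most $L$, where $L\geq1$ is a global Lipschitz constant for the new generators and
their inverses. There are at most $q+1$ maximal blocks of old letters, and a block of length $l$
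contributes $M2^{-l}$. The product is at most
$$M^{q+1}\,2^{-(m-q)}\,\delta^{q}\,(L/\delta)=(ML/\delta)\,2^{-m}.$$
The same estimate holds for the $c_i$.

\smallskip
\noindent{\em Step 2: the new conjugacy.} Choose $\psi\in\Ho$ that equals $\phi$ outside the
$V_j$ and sends $I_{r+j}$ onto $\hat I_{r+j}$. Then $\psi(I_i)=\hat I_i$ for all $i$, and
\begin{equation}\label{ends}
\psi(d_i(x))=c_i(\psi(x))\quad\mbox{for every $x\in\R$ that lifts an endpoint of $J_i$.}
\end{equation}
This is clear for the old indices. For $i=r+j$, lift $J_i$ to an interval
$\tilde J\subset(\rho_j,\rho_j+1)$, and lift $V_j$ to an interval $\tilde V\ni\alpha_j$. Then
$d_i(\tilde J)\subset\tilde V$ and $c_i(\psi(\tilde J))\subset\psi(\tilde V)$. Thus
$\psi(d_i(\tilde J))$ and $c_i(\psi(\tilde J))$ are the same lift of $\hat I_i$, which gives
(\ref{ends}). The case of $-i$ is equivalent to that of $i$.

Put $\psi_0=\psi$. Let $\psi_{\nu+1}$ be equal to $c_i\psi_\nu d_i^{-1}$ on each $I_i$, and to
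$\psi$ elsewhere. By (\ref{ends}) the pieces agree at their endpoints, so $\psi_{\nu+1}\in\Ho$. By
induction, $\psi_\nu$ and $\psi_{\nu+1}$ coincide outside the arcs $I_w$ with $|w|=\nu+1$, and
both send these arcs onto the corresponding $\hat I_w$. By (T2), the sequence converges to some
$\phi'\in\Ho$. This map equals $\psi$ outside the $I_i$, and it satisfies $\phi'd_i=c_i\phi'$ on
$J_i$ for every $i$. The identity for the index $-i$ says that $\phi'd_i=c_i\phi'$ also holds on
$I_{-i}$. So it holds everywhere, and we have an extension.

\smallskip
\noindent{\em Step 3: the distance.} Here $D$, $F$ and $\Lambda$ refer to the old table. The maps
$\phi$ and $\phi'$ agree on $\overline F\setminus\bigcup_j\inte(U_j\cup V_j)$, and they conjugate
$D$ in the same way. So they agree on the $D$-orbit of this set. The closure of this orbit
contains $\Lambda$. Therefore $\phi=\phi'$ outside the disjoint arcs $\gamma(U_j)$ and
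$\gamma(V_j)$, $\gamma\in D$. These arcs and their images have length less than $\varepsilon/2$,
so $\dist(\phi,\phi')<\varepsilon$.
\end{proof}


\section{The first two relations}
\label{start}

Let $(H,\preceq)$ be a countable left-ordered group, which we may assume to be nontrivial. We
first realize it inside $\Lip$. (That this is possible is well known, see \cite{DKN}; we need an
explicit model.) Enumerate $H\setminus\{id\}$ as $h_1,h_2,\ldots$, and let $|h|$ be the least
value of $i_1+\cdots+i_m$ over all factorizations $h=h_{i_1}^{\pm1}\cdots h_{i_m}^{\pm1}$. At most
$3^m$ elements have $|h|=m$. So we can choose $\kappa>0$ such that the numbers
$\ell(h)=\kappa\,4^{-|h|}$ add up to $1$. Put
$$x_h=x_*+\sum_{g\prec h}\ell(g),\qquad K_h=\big(x_h,\,x_h+\ell(h)\big),$$
where $x_*$ is chosen so that $0\in K_{id}$. These intervals are disjoint, are ordered like $H$,
and have full measure in $[x_*,x_*+1]$.

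Let $g\in H$ act by fixing $x_*$ and sending each $K_h$ affinely onto $K_{gh}$. The slopes lie
between $4^{-|g|}$ and $4^{|g|}$. Extending by continuity and periodicity, we obtain an embedding
$H\subset\Lip$ such that
\begin{equation}\label{orderH}
h(x)>x\iff h\succ id\qquad\mbox{for all }x\in K_{id}.
\end{equation}
On each interval $K_h+j$, $j\in\Z$, a nontrivial element of $H$ coincides with an affine map that
is not an integer translation. We call these countably many affine maps of $\R$ the
{\em pieces}.

\begin{lem}\label{generic}
For a residual set of triples $(f_1,f_2,f_3)\in\Mob^3$, no nontrivial element of the abstract free
product $H*\mathbb{F}_3$, acting through $H$ and the $f_i$, is the identity on an arc of $\clo$.
\end{lem}

\begin{proof}
Consider an expression
$$W=\sigma_mf_{i_m}^{e_m}\sigma_{m-1}\cdots\sigma_1f_{i_1}^{e_1}\sigma_0\qquad(m\geq1,\ e_j\neq0),$$
in which each $\sigma_j$ is a piece or the identity, and $i_j\neq i_{j+1}$ whenever $0<j<m$ and
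$\sigma_j=id$. The derivative $W'(0)$ is an analytic function on the connected manifold $\Mob^3$.
We claim that it is not identically $1$.

Choose hyperbolic $y_1,y_2,y_3\in\Mob$ having fixed points on $\R$, so that
$$\sigma_0(0)\notin\mathrm{Fix}(y_{i_1}),\qquad
\sigma_j(\mathrm{Fix}(y_{i_j}))\cap\mathrm{Fix}(y_{i_{j+1}})=\emptyset\quad(0<j<m).$$
Since no piece is an integer translation, these conditions exclude only countably many hyperplanes
in the space of the six fixed points. Take $f_i=y_i^N$ and let $N\to\infty$. Along the trajectory
of $0$, each $f_{i_j}^{e_j}$ is applied at a point converging to a non-fixed point of $y_{i_j}$,
and it sends this point towards a fixed one. Hence $W'(0)\to0$, which proves the claim.

There are countably many expressions $W$, so for a residual set of triples none of them has
$W'(0)=1$. Fix such a triple. A nontrivial element of $H$ is not the identity on any arc. An
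element of $H*\mathbb{F}_3$ outside $H$ coincides with some $W$ on a subinterval of any given
interval, because the union of the $K_h+j$ is open and dense. If it were the identity on an arc,
then $W$ would be an integer translation on an interval. By analyticity we would get $W'(0)=1$, a
contradiction.
\end{proof}

We now fix some points. Choose $0<\alpha_1<\theta<\rho_1+1<b^{-1}(\alpha_1)$, and put
$\rho_2=b^{-1}(\rho_1)$ and $\alpha_2=b^2(\alpha_1)$. Then
$$\theta-1<\rho_1<b^{-1}(\alpha_1)-1<\rho_2<0<\alpha_2<\alpha_1<\theta.$$
Take $\xi\in(b(\alpha_1),\alpha_1)$ so close to $\alpha_1$ that
$$\eta=b^{-1}(\xi)-1$$
lies in $(\rho_1,\rho_2)$. Choose compact intervals $R\subset(\rho_1,\rho_2)$ and
$Q\subset(\alpha_2,\alpha_1)$ such that $\phi=id$ satisfies the open condition
\begin{equation}\label{open}
\phi(0)\in K_{id},\qquad\phi(\eta)\in\inte R,\qquad\phi\big([b(\xi),\xi]\big)\subset\inte Q.
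\end{equation}

\begin{prop}\label{initial}
There exist $s,t,u\in\Mob$, $d\in B$, an integer $n\geq3$, and a gluing that satisfies
{\em (\ref{open})} and has
$$(d_1,d_2)=(d,\,b^2db),\qquad(c_1,c_2)=(t^n,\,s),$$
with the following properties.

\noindent{\em (i)} The group $A=\langle H,s,t,u\rangle$ acts minimally on $\clo$, and each of its
nontrivial elements has a nowhere dense set of fixed points in $\clo$.

\noindent{\em (ii)} We have $x<t(x)<x+1$ for all $x\in[\min R,\max Q]$.

\noindent{\em (iii)} If $T\subset A$ is the set of positive words in $s,t$ that begin with $t$,
then $R\times Q\subset E(T)$.
\end{prop}

\begin{proof}
Put $J^+=[0,\theta]$ and $J^-=[\theta-1,0]$. Let $\mathcal O$ be the open set of $f\in\Mob$ such
that $f(J^+)\subset\inte J^+$; equivalently, $f^{-1}(J^-)\subset\inte J^-$. These are the
hyperbolic elements with an attracting fixed point in $\inte J^+$ and a repelling one in
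$\inte J^-$. Taking the $n$-th root of the multiplier defines a homeomorphism $f\mapsto f^{1/n}$
of $\mathcal O$.

Choose $\beta_k\in B$ with $\beta_k\to[\rho_1,\alpha_1]$. Then $b^2\beta_kb\to[\rho_2,\alpha_2]$,
and both sequences eventually lie in $\mathcal O$. Perturbing them slightly, we find
$f_k,g_k\in\mathcal O$ and lifts $u_k$ of elliptic elements such that
$$f_k\to[\rho_1,\alpha_1],\qquad g_k\to[\rho_2,\alpha_2],$$
and such that $(f_k^{1/n},g_k,u_k)$ lies in the residual set of Lemma \ref{generic} for every $n$.

Apply Proposition \ref{closing} to the gluing with $r=0$ and $\phi=id$. For large $k$, we get a
gluing satisfying (\ref{open}), with $(d_1,d_2)=(\beta_k,b^2\beta_kb)$ and $(c_1,c_2)=(f_k,g_k)$.
We take $k$ so large that, in addition:

\noindent-- the fixed points $\rho^*\in J^-$ and $\alpha^*\in J^+$ of $f_k$ satisfy
$\rho^*<\min R$ and $\max Q<\alpha^*$;

\noindent-- $g_k(Q)\subset(0,\min Q)$ and $g_k^{-1}(R)\subset(\max R,0)$.

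\noindent Put $d=\beta_k$, $s=g_k$, $u=u_k$ and $t=f_k^{1/n}$. Here $n\geq3$ is so large that
$ts(Q)$ meets $s(Q)$ and lies to the left of $Q$, and $t^{-1}s^{-1}(R)$ meets $s^{-1}(R)$.

By Lemma \ref{generic}, the claim on fixed points in (i) holds, and $u$ is conjugate to an
irrational rotation. This gives (i). For $x\in(\rho^*,\alpha^*)$ we have
$x<t(x)<\alpha^*<x+1$, which gives (ii).

To prove (iii), notice that consecutive intervals of the sequence $t^js(Q)$, $j\geq1$, overlap.
The first lies to the left of $Q$, and the sequence converges to $\alpha^*$. So these intervals
cover $Q$. In the same way, the intervals $t^{-j}s^{-1}(R)$, $j\geq0$, cover $R$. Let
$(\rho,\alpha)\in R\times Q$. Iterating the two coverings, we find arbitrarily long positive words
$v,w$ in $s,t$, with $w\in T$, such that
$$\alpha\in w(Q)\subset w(J^+),\qquad\rho\in v^{-1}(R)\subset v^{-1}(J^-).$$
Since $s,t\in\mathcal O$, both maps uniformly contract the projective (Hilbert) metric of
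$\inte J^+$, and their inverses do the same on $\inte J^-$. So the lengths of $w(J^+)$ and
$v^{-1}(J^-)$ tend to $0$ as the words become longer. Finally, as $j\to\infty$, the elements
$wt^jv\in T$ collapse to $[v^{-1}(\rho^*),w(\alpha^*)]$. These pairs approach $(\rho,\alpha)$, and
$E(T)$ is closed.
\end{proof}

By Lemma \ref{rich}, we have $E(N)=\R^2$ for every nontrivial normal subgroup $N$ of $A$,
including $A$ itself.


\section{Imposing more relations}
\label{relations}

A gluing is {\em admissible} if it extends the one of Proposition \ref{initial}, satisfies
(\ref{open}), and has all its $c_i$ in $A$. Throughout this section we consider an admissible
gluing.

For $w$ in the abstract free product $A*B$, let $w_\phi\in\Ho$ be its image under the homomorphism
that is the inclusion on $B$ and sends $g\in A$ to $\phi^{-1}g\phi$. The gluing {\em imposes} a
relation if this relation holds in the amalgam $A*_{C=D}B$ defined by $c_i=d_i$. An imposed
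relation is true for every $\phi'\in\Ho$ that conjugates each $d_i$ to $c_i$, and it is imposed by
every extension. We say that we {\em can achieve} a property if, for every $\varepsilon>0$, it
holds for some $\varepsilon$-close admissible extension. Since (\ref{open}) is an open condition,
Proposition \ref{closing} gives admissible extensions whenever the $g_{j,k}$ belong to $A$ and
$\varepsilon$ is small. These extensions impose $\beta_{j,k}=g_{j,k}$.

The elements of $C\subset A$ and of $D\subset B$ are called {\em glued}. By Lemma \ref{rational},
no nontrivial power of $b$ is glued. Since $t^n$ belongs to a free basis of $C$, its centralizer
in $C$ is $\langle t^n\rangle$. As $n\geq3$, neither $t$ nor $t^2$ is glued.

Suppose that $f\in A\cup B$ is not glued. For each $\gamma\in D$, the map $\gamma^{-1}f_\phi$ is a
nontrivial element of $\phi^{-1}A\phi$ or of $B$, so its fixed points in $\clo$ are nowhere dense.
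Baire's theorem then gives:

\smallskip
\noindent$(*)$ {\em For a residual set of $x$, the points $x$ and $f_\phi(x)$ are in general
position and avoid any prescribed countable set.}
\smallskip

To treat the two factors alike, we say that a sequence in $A$ {\em $\phi$-collapses} to
$[\rho,\alpha]$ if it collapses to $[\phi(\rho),\phi(\alpha)]$. For a sequence in $B$,
$\phi$-collapsing just means collapsing. For a subset $Z$ of either factor, let $E_\phi(Z)$ be the
corresponding set of pairs. Thus $E_\phi(A)=E_\phi(B)=\R^2$. Rules (R1) and (R2) remain valid
within each factor, with $f_\phi$ and $h_\phi$ acting on the points.

\begin{lem}\label{factor}
Let $\{X,Y\}=\{A,B\}$. Let $e,h\in X$ be elements that are not glued, and let $Z\subset Y$.
Suppose that, for some $\rho$ and $\alpha$, both pairs
$$(\rho,\alpha)\qquad\mbox{and}\qquad\big(e_\phi(\alpha)-1,\,h_\phi(\rho)\big)$$
are interior to $E_\phi(Z)$. Then we can achieve that a relation $h=y_1ey_2$, with $y_1,y_2\in Z$,
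is imposed.
\end{lem}

\begin{proof}
By $(*)$, after moving $\rho$ and $\alpha$ slightly, the four points
$\rho,h_\phi(\rho),\alpha,e_\phi(\alpha)$ are in general position. Take $f_k\in X$ that
$\phi$-collapses to $[\rho,\alpha]$, and put $f_k'=hf_k^{-1}e^{-1}$. By (R1) and (R2), the
sequence $(f_k')$ $\phi$-collapses to $[e_\phi(\alpha)-1,h_\phi(\rho)]$. By hypothesis, each of
these two limits is also the limit of a sequence in $Z$. Proposition \ref{closing} therefore glues
$f_k'$ to some $y_1\in Z$ and $f_k$ to some $y_2\in Z$. It remains to notice that $h=f_k'ef_k$.
\end{proof}

The next lemma controls both the stabilizer of $0$ and the normal subgroups.

\begin{lem}\label{words}
Let $w\in A*B$. Either the gluing imposes $w=\beta$ for some $\beta\in B$, or we can achieve the
following: $w_\phi(0)\notin\Z$, and a relation $w\beta w^{-1}=\beta'$ is imposed, where
$\beta,\beta'$ are distinct elements of $B$.
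\end{lem}

\begin{proof}
If the first alternative fails, then in the amalgam we may write
$$w=\beta_mg_m\beta_{m-1}\cdots\beta_1g_1\beta_0,$$
where $m\geq1$, $g_i\in A\setminus C$, $\beta_i\in B$, and $\beta_i\notin D$ for $0<i<m$. The
{\em trajectory} of $x_0\in\R$ consists of the points $x_1,\ldots,x_{2m}$ given by
$$x_{2i-1}=\beta_{i-1}(x_{2i-2}),\qquad x_{2i}=(g_i)_\phi(x_{2i-1}).$$
Thus $w_\phi(x_0)=\beta_m(x_{2m})$.

\smallskip
\noindent{\em Step 1: general position.} We will perturb $\phi$ as follows. Let $U$ be a short
closed arc contained in a translate of $F$. A homeomorphism supported in $U$ extends to a map
$\chi\in\Ho$ that commutes with $D$ and is the identity outside the disjoint arcs $\gamma(U)$,
$\gamma\in D$. By (T2), $\chi$ is close to the identity if $U$ is short. Replacing $\phi$ by
$\phi\chi$ then gives a close admissible extension with the same generators and tables. It changes
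$(g_i)_\phi$ into $\chi^{-1}(g_i)_\phi\chi$.

Take $x_0=0$. The point $x_1$ is rational, hence regular. Suppose that $x_1,\ldots,x_j$ are in
general position. Choose $U$ around $x_j$ so that $D(U)$ misses $x_1,\ldots,x_{j-1}$. Then $\chi$
does not change these earlier points of the trajectory. There are three cases.

\noindent-- Suppose $j=2i-1$. Then $x_j$ is unchanged, and $x_{j+1}$ becomes
$\chi^{-1}((g_i)_\phi(x'))$, where $x'=\chi(x_j)$ can be any interior point of $U$. By $(*)$, we
can choose $x'$ so that $x_1,\ldots,x_{j-1},x',(g_i)_\phi(x')$ are in general position. The map
$\chi^{-1}$ preserves general position, and it sends these points to the new
$x_1,\ldots,x_{j+1}$.

\noindent-- Suppose $j=2i<2m$. Then $x_j$ becomes $x'=\chi^{-1}(x_j)$, which can be any interior
point of $U$, and $x_{j+1}$ becomes $\beta_i(x')$. By $(*)$, we can again put
$x_1,\ldots,x_{j+1}$ in general position.

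\noindent-- Suppose $j=2m$. As in the previous case we can move $x_j$ freely in $\inte U$, and we
arrange that $\beta_m(x_{2m})\notin\Z$.

At the end, the trajectory of $0$ is in general position and $w_\phi(0)\notin\Z$. Now choose $y_0$
such that $y_1=\beta_0(y_0)$ is regular and lies outside the orbits of the $x_j$. Repeat the
procedure for the trajectory of $y_0$, keeping the arcs $U$ and the new points away from the
orbits of the $x_j$. Then the $4m$ points $x_j,y_j$ ($1\leq j\leq2m$) are in general position.

\smallskip
\noindent{\em Step 2: the relation.} Choose sequences $p_{i,k}\in B$ for $0\leq i\leq m$, and
$q_{i,k}\in A$ for $1\leq i\leq m$, that $\phi$-collapse to $[x_{2i},y_{2i}]$ and
$[x_{2i-1},y_{2i-1}]$ respectively. By (R1) and Proposition \ref{closing}, for large $k$ we can
simultaneously impose
$$\beta_{i-1}\,p_{i-1,k}\,\beta_{i-1}^{-1}=q_{i,k},\qquad g_i\,q_{i,k}\,g_i^{-1}=p_{i,k}
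\qquad(1\leq i\leq m),$$
while keeping the open condition $w_\phi(0)\notin\Z$. These relations give
$$w\,p_{0,k}\,w^{-1}=\beta_m\,p_{m,k}\,\beta_m^{-1}.$$
The sequences $p_{0,k}$ and $\beta_mp_{m,k}\beta_m^{-1}$ collapse to $[0,y_0]$ and
$[\beta_m(x_{2m}),\beta_m(y_{2m})]$ respectively. Since $\beta_m(x_{2m})\notin\Z$, their terms
are distinct for large $k$.
\end{proof}

Here are the remaining requirements. We put $B^+=\{\beta\in B:\beta(0)>0\}$. By (\ref{open}), the
point $\phi(0)$ lies between $R$ and $Q$, so Proposition \ref{initial}(ii) gives
\begin{equation}\label{t0}
0<t_\phi(0)<1.
\end{equation}

\begin{lem}\label{tasks}
We can achieve each of the following.

\noindent{\em (a)} Given $h\in B$ with $0<h(0)\leq\xi$, a relation $h=b^i\,y_1b^{-1}y_2\,b^j$ is
imposed, with $i,j\geq0$ and $y_1,y_2\in T$.

\noindent{\em (b)} Given $h\in A$ that is not glued and has $h_\phi(0)>0$, a relation $h=y_1ty_2$
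is imposed, with $y_1,y_2\in B^+$.

\noindent{\em (c)} Given a nonempty open interval $V\subset\R$, some $\gamma\in D$ has
$\gamma(0)\in V$.

\noindent{\em (d)} Given a nontrivial $\beta\in B$, a relation $t^2=y_1ty_2$ is imposed, with
$y_1,y_2$ in the normal closure of $\beta$ in $B$.

\noindent{\em (e)} A relation $b^2=y_1by_2$ is imposed, with $y_1,y_2$ in the normal closure of
$t$ in $A$.
\end{lem}

\begin{proof}
(a) By (\ref{open}) and Proposition \ref{initial}(iii), the interior of $E_\phi(T)$ contains
$\{\eta\}\times[b(\xi),\xi]$. Choose $i\geq0$ such that $b^{-i}h(0)\in[b(\xi),\xi]$, and put
$h'=b^{-i}hb^{-j}$. As $j\to\infty$ we have $b^{-j}(\eta)\to0$, hence $h'(\eta)\to b^{-i}h(0)$. So
$(\eta,h'(\eta))$ is interior to $E_\phi(T)$ for all large $j$. Since
$D\cap\langle b\rangle=\{id\}$, the element $h'$ is glued for at most one value of $j$. Recalling
that $b^{-1}(\xi)-1=\eta$, we may apply Lemma \ref{factor} to $h'$, with $e=b^{-1}$, $Z=T$ and
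$(\rho,\alpha)=(\eta,\xi)$.

(b) Since $E(B)=\R^2$, the set $E(B^+)$ contains $(-1,0)\times(0,\infty)$. Take $\rho<0<\alpha$
close to $0$. By (\ref{t0}) and the hypothesis on $h$, both $(\rho,\alpha)$ and
$(t_\phi(\alpha)-1,h_\phi(\rho))$ lie in this open set. Apply Lemma \ref{factor} with $e=t$ and
$Z=B^+$.

(c) Choose $\rho\in(-1,0)$ and $\alpha\in V$ in general position. Take a sequence
$\beta_k\in B$ and a sequence in $A$ that both $\phi$-collapse to $[\rho,\alpha]$, and glue their
$k$-th terms for large $k$. Then $\beta_k$ belongs to the new group $D$, and $\beta_k(0)\in V$.

(d), (e) By Lemma \ref{rich}, each of the two normal closures $Z$ has $E_\phi(Z)=\R^2$. None of
$t,t^2,b,b^2$ is glued, so Lemma \ref{factor} applies.
\end{proof}


\section{Passing to the limit}
\label{limit}

Consider the following countable set of tasks: Lemma \ref{words} for each $w\in A*B$, and the five
items of Lemma \ref{tasks} for all elements $h$ and $\beta$ and all intervals $V$ with endpoints
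in $\mathbb{Q}$. List them in a sequence in which each task occurs infinitely often. Starting from
the gluing of Proposition \ref{initial}, we perform them in turn, skipping a task if its
hypotheses fail at that moment.

Let $\phi_\nu$ be the map of the $\nu$-th gluing. We choose a closed ball $\mathcal B_\nu$
centered at $\phi_\nu$, of radius at most $2^{-\nu}$, and contained in the interior of the
previous ball. We take it so small that all its elements satisfy (\ref{open}) and the finitely
many conditions $w_\phi(0)\notin\Z$ achieved so far. The next task is performed with
$\phi_{\nu+1}$ in the interior of $\mathcal B_\nu$.

The maps $\phi_\nu$ converge to some $\phi\in\Ho$ that lies in all the balls. Each identity
$\phi_\nu d_i=c_i\phi_\nu$ holds for all large $\nu$, so every imposed relation is true for
$\phi$. Define
$$A_\phi=\phi^{-1}A\phi,\qquad\Gamma=\langle A_\phi,B\rangle,\qquad a=b^{-1}t_\phi,\qquad
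P=\langle a,b\rangle^+.$$
Let $D_\infty\subset A_\phi\cap B$ be the union of the groups $D$. By task (c), the orbit
$D_\infty(0)$ is dense in $\R$. By Lemma \ref{words}, every $g\in\Gamma$ either lies in $B$ or has
$g(0)\notin\Z$. Therefore
\begin{equation}\label{stab}
\{g\in\Gamma:g(0)=0\}=\langle b\rangle.
\end{equation}

\begin{prop}\label{positive}
Every $g\in\Gamma$ with $g(0)>0$ belongs to $P$.
\end{prop}

\begin{proof}
We enlarge the set of elements under consideration in four steps.

\smallskip
\noindent{\em Step 1: $g\in B$ and $0<g(0)\leq\xi$.} The two initial relations give
$$t_\phi=ba,\qquad s_\phi=b^2(ba)^nb.$$
So $y_\phi\in P$ for every $y\in T$. Since $y$ begins with $t$, the word for $y_\phi$ begins with
$ba$, and hence $b^{-1}y_\phi\in P$ as well. The relation of task (a) now shows that $g\in P$.

\smallskip
\noindent{\em Step 2: $g\in B^+$.} Since $B(0)$ is dense, there are $g_0=id,g_1,\ldots,g_m=g$ in
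$B$ such that $g_1(0)\leq\xi$ and $g_i(0)<g_{i+1}(0)<g_i(0)+1$ for all $i<m$. Then
$g_i^{-1}g_{i+1}(0)\in(0,1)$. For $0<i<m$, replace $g_i$ by $g_ib^{-N}$. This does not change the
points $g_i(0)$, and for $0<i<m$ it replaces $g_i^{-1}g_{i+1}(0)$ by its image under $b^N$. For
large $N$, Step 1 applies to every factor $g_i^{-1}g_{i+1}$. Their product is $g$.

\smallskip
\noindent{\em Step 3: $g=h_\phi$ with $h\in A$.} If $h$ is glued at some stage, then $g\in B^+$.
Otherwise, since $h_{\phi_\nu}(0)>0$ for all large $\nu$, task (b) is eventually performed for
$h$. Thus $g\in B^+t_\phi B^+\subset P$.

\smallskip
\noindent{\em Step 4: the general case.} Write $g=g_1\cdots g_m$ with each $g_i$ in $A_\phi$ or in
$B$. Put $\gamma_0=\gamma_m=id$. Since $D_\infty(0)$ is dense, we can choose
$\gamma_1,\ldots,\gamma_{m-1}$ in $D_\infty$ such that the points
$$x_i=g_1\cdots g_i\gamma_i(0)$$
satisfy $0=x_0<x_1<\cdots<x_m=g(0)$. Each element $\gamma_{i-1}^{-1}g_i\gamma_i$ lies in $A_\phi$
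or in $B$, and the inequality $x_{i-1}<x_i$ says that it moves $0$ to the right. By Steps 2 and 3
it belongs to $P$. The product of these elements is $g$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By (\ref{t0}) we have $a(0)>0$, while $b(0)=0$. So a positive word containing $a$ moves $0$ to the
right. Together with Proposition \ref{positive}, this gives
\begin{equation}\label{cone}
P=\{g\in\Gamma:g(0)>0\}\cup\{b^k:k\geq1\}.
\end{equation}
By (\ref{stab}), it follows that $\Gamma=P\sqcup P^{-1}\sqcup\{id\}$, which is the decomposition
(\ref{dec}). The map $h\mapsto h_\phi$ embeds $H$ into $\Gamma$. Since $\phi(0)\in K_{id}$,
(\ref{orderH}) shows that it sends positive elements into $P$, hence negative ones into $P^{-1}$.

To see that $\Gamma$ is simple, let $N$ be a normal subgroup containing some $w_\phi\neq id$. By
Lemma \ref{words}, either $w_\phi\in B$, or $N$ contains an element
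$w_\phi\beta w_\phi^{-1}\beta^{-1}=\beta'\beta^{-1}\neq id$ of $B$. In both cases $N\cap B$ is
nontrivial. By task (d), $t_\phi^2$ and $t_\phi$ are then congruent modulo $N$, so $t_\phi\in N$.
By task (e), in the same way, $b\in N$. Hence $a\in N$ and $N=\Gamma$.

Finally, $\Z^2$ has $2^{\aleph_0}$ orderings. Apply what we have proved to $H\times\Z^2$, ordered
lexicographically by means of each of them. A given countable group has only countably many pairs
$(a,b)$, and there are only countably many embeddings of $\Z^2$ into it. So it can serve for only
countably many of these orderings. Hence $2^{\aleph_0}$ isomorphism classes of groups $\Gamma$
occur.
\end{proof}


\section{Some questions and comments}
\label{questions}

\noindent{\bf Triangular presentations.} The monoid $P\cup\{id\}$ has two generators, and it is of
$O$-type in the sense of \cite{deh}: it is cancellative, has no nontrivial units, and is totally
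ordered by left and by right divisibility. In a right-triangular presentation on a set $S$, the
relations have the form $N(x)=x\,w_x$, where $x$ runs over a subset $S'\subset S$, $N(x)\in S$,
and $w_x$ is a nonempty positive word.

Suppose that $P\cup\{id\}$ had such a presentation with $S$ finite. Then $x\prec N(x)$ for all
$x\in S'$, so a largest generator would not lie in $S'$, and there would be fewer relations than
generators. The same presentation would define the group of fractions $\Gamma$, which would
therefore surject onto $\Z$. This is impossible for a simple group. So our monoids have no
right-triangular presentation on their two generators, or on any finite set. This answers
\cite[Question 10.1]{deh}.

\medskip
\noindent{\bf Convex subgroups and Dehornoy-like orderings.} If a convex subgroup contains a
positive word, then it contains all the prefixes of this word, hence all its letters. So, in a
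group with a finitely generated cone, every convex subgroup has a finitely generated cone. This is
why $H$ cannot be required to be convex in the Main Theorem. In our groups $id\prec b\prec a$, and
the convex subgroups are exactly $\{id\}$, $\langle b\rangle$ and $\Gamma$, just as in $\Gamma_n$.

Reversing the order on $\langle b\rangle$ gives an analogue of the Dehornoy-like orderings of
\cite{navas}. By (\ref{cone}), its positive elements are the negative powers of $b$, together with
the words in $a,b,b^{-1}$ that contain $a$.

\medskip
\noindent{\bf Finite presentations.} There are only countably many finitely presented groups, and
each has at most countably many finitely generated cones. So all but countably many orderings of
$\Z^2$ fail to extend to such a cone in a finitely presented group, and the Main Theorem has no
finitely presented version as it stands.

There is also an algorithmic obstruction. In a finitely presented group with a finitely generated
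cone, one can decide the sign of a word: enumerate the consequences of the relations until the
word is shown to be trivial, positive or negative. We have not been able to decide whether this is
the only obstruction.

\medskip
\noindent{\bf Question.} Does every finitely generated group with a computable left-ordering embed,
with its order, into a finitely presented group with a finitely generated positive cone?

\medskip
Our construction keeps adding relations, and it uses the freedom left at each stage to control the
stabilizer of $0$. For the same reason, it does not tell whether a non-elementary hyperbolic group
can have a finitely generated positive cone; see \cite{AABR,su1} for restrictions on such a cone.

\end{document}
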